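\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\SQEMA}{\textsf{SQEMA}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\dia}{\Diamond}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Adm}{\mathbb{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nomi}{\mathbf{i}}
\newcommand{\nomj}{\mathbf{j}}
\newcommand{\nomk}{\mathbf{k}}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\down}{{\downarrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Correctness and canonicity of SQEMA]{Correctness and canonicity of SQEMA\\ without Esakia's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conradie, Goranko and Vakarelov proved that whenever their algorithm \SQEMA\ succeeds on a modal formula, the formula is locally d-persistent, hence canonical, and the output is a local first-order equivalent of it. Their argument, like its later generalizations, rests on a chain of results about closed operators and directed intersections that starts from Esakia's lemma.

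We give a proof in which one short induction replaces that chain. Regard the value of the variable being eliminated as a point in the space of closed sets of a descriptive frame. The truth of an equation containing the variable is then an open condition on this value and the current world jointly. Since every neighbourhood of a closed set contains an admissible superset of it, Ackermann's lemma for descriptive frames follows at once. The only result needed from topology is the tube lemma.
\end{abstract}

\maketitle

\section*{Introduction}

A modal axiom is particularly well behaved when it defines a first-order class of frames and is canonical. Both properties hold for the Sahlqvist formulae \cite{Sahlqvist} and for the wider class of inductive formulae of Goranko and Vakarelov \cite{GV}. In \cite{CGV}, Conradie, Goranko and Vakarelov obtained these results from an algorithm, \SQEMA, which eliminates propositional variables by a modal form of Ackermann's lemma \cite{Ackermann}. Their main result \cite[Theorem 4.15]{CGV} says that a successful execution yields a local first-order equivalent of the input and also establishes its local d-persistence.

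The difficulty is concentrated in one step. To eliminate $p$ from the conditions $\alpha\to p$ and $\beta(p)$, with $\beta$ negative in $p$, one gives $p$ the value of $\alpha$. In a descriptive frame this value need not be admissible, so it must be enlarged to an admissible set without falsifying $\beta$.

The established way of doing so goes back to Sambin and Vaccaro \cite{SV}. One proves that suitable formulae send closed sets to closed sets, and then that they commute with directed intersections of closed sets. In \cite{CGV} this takes eight preparatory statements. They include Esakia's lemma \cite{Esakia}, a version of it for the inverse diamond, a separate compactness argument showing that the inverse diamond preserves closed sets, and three inductions on formulae. The same plan is followed for the successor algorithm ALBA \cite{CP12,CP20,DP}. The algebraic proof in \cite{PSZ} uses a generalized theory of canonical extensions of maps, and it too depends on an Esakia lemma, as is pointed out in \cite{CPZ}.

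In this paper we let the value $C$ of $p$ and the world $x$ vary together, and show that ``$\beta(C)$ is true at $x$'' is an open condition on the pair $(C,x)$. This statement (Lemma \ref{open}) is proved by a single induction, which has the following advantages:
\begin{itemize}
\item it uses no form of Esakia's lemma, no directed families, and no preliminary results on closed operators;
\item disjunction needs no argument, since a union of open sets is open;
\item the box, the inverse box and global truth are all handled by one fact: universal quantification over a compact space preserves openness.
\end{itemize}

The algorithm, the notion of a syntactically open formula, and the rule-by-rule verification in Section \ref{main-sec} are taken from \cite{CGV}. The topology we put on closed sets is the upper Vietoris topology \cite{Michael}. The link between hyperspaces and modal logic is due to Esakia \cite{Esakia} (see also \cite{VV}), and continuity was made a tool for proving canonicity by Gehrke and J\'onsson \cite{GJ}. The view of compactness as a form of universal quantification is developed by Escard\'o \cite{Escardo}. Our contribution is the use of joint openness as the induction hypothesis, which to our knowledge has not appeared in earlier proofs of the theorem.

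Sections 1 and 2 fix the terminology and recall the algorithm. Section 3 contains the whole proof. Section 4 recovers the application to Sahlqvist and inductive formulae, and Section 5 closes with some remarks.

\section{Preliminaries}

\subsection{Languages and semantics}

Formulae of $\ML$ are formed from $\top$, $\bot$ and propositional variables with $\neg,\land,\lor,\dia,\Box$. We read $\alpha\to\beta$ as $\neg\alpha\lor\beta$. The language $\ML^+$ has in addition \emph{nominals} $\nomi,\nomj,\nomk,\dots$ and the modalities $\dia^{-1},\Box^{-1}$, which refer to the converse of the accessibility relation.

An occurrence of a symbol is \emph{positive} or \emph{negative} according as the number of negations above it is even or odd. A formula is \emph{positive (negative) in $p$} if all its occurrences of $p$ are, and its truth set is then monotone (antitone) in the value of $p$. It is \emph{positive (negative)} if it is so in every propositional variable, and \emph{pure} if it has no propositional variables.

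\begin{defi}[\cite{CGV}]
A formula of $\ML^+$ is \emph{syntactically open} if nominals and $\dia^{-1}$ occur in it only negatively, and $\Box^{-1}$ only positively. Equivalently, its negation normal form is generated by the grammar
\begin{equation}\label{grammar}
\theta::=\top\mid\bot\mid q\mid\neg q\mid\neg\nomj\mid\theta\land\theta\mid\theta\lor\theta\mid\dia\theta\mid\Box\theta\mid\Box^{-1}\theta .
\end{equation}
\end{defi}

A \emph{general frame} $\F=(W,R,\Adm)$ consists of a nonempty set $W$, a relation $R\subseteq W\times W$, and a Boolean algebra $\Adm$ of \emph{admissible} subsets of $W$, closed under the operation $\dia U=\{x: Rxy\text{ for some }y\in U\}$. The Kripke frame $(W,R)$ is identified with $(W,R,2^W)$.

An \emph{admissible valuation} $V$ sends propositional variables to members of $\Adm$, and nominals to arbitrary singletons, whether or not these lie in $\Adm$. The truth set $\ext{\theta}_V$ is defined by the usual Kripke clauses, and $\theta$ is \emph{globally true} if $\ext{\theta}_V=W$. For $\phi\in\ML$ we write $\F,w\Vdash\phi$ if $w\in\ext{\phi}_V$ for every admissible $V$.

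The standard translation $\ST(\theta,x)$ expresses the Kripke clauses in first-order logic, rendering a nominal $\nomj$ as $x=y_{\nomj}$. For pure $\theta$, it involves only $R$ and equality. A first-order formula $\chi(y)$ is a \emph{local equivalent} of $\phi$ if, in all Kripke frames, $(W,R),w\Vdash\phi$ iff $(W,R)\models\chi[w]$.

\subsection{Descriptive frames}

A general frame is \emph{descriptive} if it is
\begin{itemize}
\item \emph{differentiated}: any two distinct points are separated by an admissible set;
\item \emph{tight}: if $Rxy$ fails, then $y\in U$ and $x\notin\dia U$ for some $U\in\Adm$;
\item \emph{compact}: every cover of $W$ by admissible sets has a finite subcover.
\end{itemize}
A formula $\phi\in\ML$ is \emph{locally d-persistent} if, for every descriptive $\F=(W,R,\Adm)$ and every $w\in W$, we have $\F,w\Vdash\phi$ iff $(W,R),w\Vdash\phi$. Such a formula is canonical, because the canonical general frame of any normal logic is descriptive and validates that logic \cite[Chapter 5]{BRV}.

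\section{The algorithm SQEMA}

\subsection{The core algorithm}

The algorithm of \cite{CGV} operates on \emph{systems}, that is, finite sets of $\ML^+$-formulae. These formulae are called \emph{equations} and are required to be globally true. On input $\phi\in\ML$ it proceeds as follows.

\begin{description}
\item[Preparation] The formula $\neg\phi$ is put in negation normal form, and $\land$ and $\dia$ are distributed over $\lor$. This gives an equivalent $\ML$-formula $\psi_1\lor\dots\lor\psi_r$. The $k$-th branch begins with the system $\{\nomi\to\psi_k\}$, where $\nomi$ is a nominal reserved for the current world.

\item[Elimination] The rules below are applied nondeterministically, with backtracking, to remove the variables one at a time. The algorithm \emph{succeeds} if every branch arrives at a system of pure equations.

\item[Output] Let $\pi_k$ be the conjunction of the final system on the $k$-th branch, and let $\bar y$ list the variables for the nominals other than $\nomi$. The result is
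\[
\FO(y_{\nomi})\;=\;\bigwedge_{k=1}^r\forall\bar y\,\exists x\,\ST(\neg\pi_k,x).
\]
\end{description}

The search strategy plays no part in Section 3, where any finite sequence of rule applications is allowed.

\subsection{Transformation rules}

\begin{enumerate}
\item[(R1)] \emph{$\land$-rule.} Replace $\beta\to\gamma\land\delta$ by $\beta\to\gamma$ and $\beta\to\delta$.

\item[(R2)] \emph{$\lor$-shifts.} Replace $\beta\to\gamma\lor\delta$ by $\beta\land\neg\gamma\to\delta$, or conversely.

\item[(R3)] \emph{$\Box$-shifts.} Replace $\gamma\to\Box\delta$ by $\dia^{-1}\gamma\to\delta$, or conversely.

\item[(R4)] \emph{Auxiliary rules.} Use commutativity and associativity of $\land$ and $\lor$; replace $\gamma\lor\neg\gamma$ by $\top$ and $\gamma\land\neg\gamma$ by $\bot$; simplify a conjunction, disjunction or implication having $\top$ or $\bot$ as an argument; move negations by the De Morgan, double negation and modal duality laws.

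\item[(R5)] \emph{$\dia$-rule.} Replace $\nomj\to\dia\gamma$ by $\nomj\to\dia\nomk$ and $\nomk\to\gamma$, where $\nomk$ is a new nominal.

\item[(R6)] \emph{Polarity switch.} Substitute $\neg p$ for $p$ throughout the system.

\item[(R7)] \emph{Variables of one polarity.} If the whole system is positive (negative) in $p$, substitute $\top$ ($\bot$) for $p$.

\item[(R8)] \emph{Ackermann-rule.} Suppose that the equations containing $p$ are
\[
\alpha_1\to p,\ \dots,\ \alpha_n\to p,\quad\beta_1,\ \dots,\ \beta_m,
\]
where no $\alpha_s$ contains $p$ and every $\beta_t$ is negative in $p$. Replace them by $\beta_1(\alpha/p),\dots,\beta_m(\alpha/p)$, where $\alpha=\alpha_1\lor\dots\lor\alpha_n$.
\end{enumerate}

\begin{exa}
On input $\dia\Box p\to\Box\dia p$, rules (R1), (R5) and (R3) produce
\[
\nomi\to\dia\nomj,\qquad\dia^{-1}\nomj\to p,\qquad\nomi\to\dia\Box\neg p .
\]
Rule (R8) then leaves the pure equations $\nomi\to\dia\nomj$ and $\nomi\to\dia\Box\neg\dia^{-1}\nomj$. The value it proposes for $p$ is the set of successors of a point, which in a descriptive frame may well be inadmissible.
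\end{exa}

\section{Correctness and canonicity of SQEMA}

\subsection{Topology on descriptive frames}

Let $\F=(W,R,\Adm)$ be descriptive, and give $W$ the topology with base $\Adm$. Then $W$ is compact, admissible sets are clopen, and singletons are closed. Moreover, \emph{$R$ is closed in $W\times W$}. Indeed, if $Rxy$ fails and $U$ is given by tightness, then $(W\setminus\dia U)\times U$ is a neighbourhood of $(x,y)$ disjoint from $R$.

Let $\K$ be the set of all closed subsets of $W$, including $\emptyset$. We give $\K$ the topology whose basic open sets are
\[
\down P=\{C\in\K: C\subseteq P\}\qquad(P\in\Adm).
\]
These form a base, since $\down W=\K$ and $\down P\cap\down Q=\down(P\cap Q)$. Note that $P\in\down P$.

\begin{lem}[Tube lemma]\label{tube}
If $Z$ is any space and $O\subseteq Z\times W$ is open, then the set $\{z:(z,y)\in O\text{ for all }y\in W\}$ is open in $Z$.
\end{lem}

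\begin{proof}
Let $z$ lie in this set. By compactness, finitely many open rectangles $N_s\times U_s\subseteq O$ with $z\in N_s$ cover $\{z\}\times W$. Then $\bigcap_s N_s$ is a neighbourhood of $z$ inside the set.
\end{proof}

\subsection{Ackermann's lemma for descriptive frames}

Fix an admissible valuation $V$ on the descriptive frame $\F$, and a variable $p$. For $X\subseteq W$, let $\theta(X)$ be the truth set of $\theta$ when the value of $p$ is changed to $X$.

\begin{lem}[Joint openness]\label{open}
If $\theta$ is syntactically open and negative in $p$, then
\[
G(\theta)=\{(C,x)\in\K\times W: x\in\theta(C)\}
\]
is open in $\K\times W$.
\end{lem}

\begin{proof}
We may take $\theta$ in negation normal form and use induction along (\ref{grammar}). The case $\theta=p$ is excluded by the hypothesis.

If $\theta$ is $\top$, $\bot$, $\neg\nomj$, or a literal in a variable other than $p$, then $G(\theta)$ is the product of $\K$ with an open set.

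If $\theta=\neg p$, then $G(\theta)=\bigcup_{P\in\Adm}\down P\times(W\setminus P)$, because a closed set is the intersection of its admissible supersets.

Conjunction and disjunction correspond to intersection and union.

Let $\theta=\dia\eta$ and $(C,x)\in G(\theta)$. Choose $y$ with $Rxy$ and $(C,y)\in G(\eta)$, and then a basic neighbourhood $\down P\times U\subseteq G(\eta)$ of $(C,y)$. The open set $\down P\times\dia U$ contains $(C,x)$ and is included in $G(\theta)$.

Let $\theta=\Box\eta$. Then $(C,x)\in G(\theta)$ iff, for all $y\in W$,
\[
(x,y)\notin R\quad\text{or}\quad(C,y)\in G(\eta).
\]
Since $R$ is closed and $G(\eta)$ is open, the displayed condition defines an open set of triples $(C,x,y)$. So $G(\theta)$ is open by Lemma \ref{tube}. For $\theta=\Box^{-1}\eta$, write $(y,x)$ in place of $(x,y)$.
\end{proof}

\begin{lem}[Ackermann's lemma for descriptive frames]\label{ack}
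Let $\neg\alpha$ and $\beta$ be syntactically open, with $p$ absent from $\alpha$ and $\beta$ negative in $p$. If $\beta(\ext{\alpha}_V)=W$, then there is $P\in\Adm$ with $\ext{\alpha}_V\subseteq P$ and $\beta(P)=W$.
\end{lem}

\begin{proof}
Put $A=\ext{\alpha}_V$. By Lemma \ref{open}, $G(\neg\alpha)=\K\times(W\setminus A)$ is open, so $A\in\K$. By Lemmas \ref{open} and \ref{tube}, the set $S=\{C\in\K:\beta(C)=W\}$ is open, and it contains $A$ by assumption. Hence $A\in\down P\subseteq S$ for some $P\in\Adm$. Thus $A\subseteq P$, and $P\in\down P\subseteq S$.
\end{proof}

\subsection{The main theorem}\label{main-sec}

It remains to go through the rules, first for the shape of the equations and then for their meaning.

\begin{lem}\label{shape}
Every equation arising in an execution of \SQEMA\ on an $\ML$-formula is pure or syntactically open.
\end{lem}

\begin{proof}
The initial equations $\nomi\to\psi_k$ are syntactically open. No rule turns a pure equation into a non-pure one, so we need only follow the syntactically open equations.

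Rules (R1)--(R4) keep the polarity of every surviving nominal and inverse modality, except that the duality laws may exchange a negative $\dia^{-1}$ with a positive $\Box^{-1}$. The only inverse modality they create is the $\dia^{-1}$ in (R3), which is negative. Rule (R5) gives the pure equation $\nomj\to\dia\nomk$ and the syntactically open equation $\nomk\to\gamma$. Rules (R6) and (R7) affect only propositional variables.

In (R8), the equations involved contain $p$, so they are syntactically open. Hence so is $\neg\alpha$. As $\alpha$ is inserted into $\beta_t$ only at negative positions, $\beta_t(\alpha/p)$ is syntactically open too.
\end{proof}

A \emph{solution} of a system at $(\F,w)$ is an admissible valuation $V$ on $\F$, with $V(\nomi)=\{w\}$, under which all its equations are globally true.

\begin{lem}\label{step}
Let $\F$ be a Kripke or descriptive frame and $w$ a world of $\F$. If a step of an execution transforms $E$ into $E'$, then $E$ has a solution at $(\F,w)$ iff $E'$ has one.
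\end{lem}

\begin{proof}
Rules (R1)--(R4) do not change the set of solutions. For (R5), the equation $\nomj\to\dia\gamma$ says that the point named by $\nomj$ has a successor satisfying $\gamma$, and the new nominal $\nomk$ names such a successor. For (R6), complement the value of $p$. For (R7), use monotonicity and the admissibility of $W$ and $\emptyset$.

For (R8), put $\beta=\beta_1\land\dots\land\beta_m$. If $V$ solves $E$, then $\ext{\alpha}_V\subseteq V(p)$. Since $\beta$ is antitone in $p$, the same $V$ solves $E'$. Conversely, let $V$ solve $E'$, so that $\beta(\ext{\alpha}_V)=W$. There is an admissible $P\supseteq\ext{\alpha}_V$ with $\beta(P)=W$. In a Kripke frame take $P=\ext{\alpha}_V$. In a descriptive frame use Lemma \ref{ack}, whose hypotheses hold by Lemma \ref{shape}. Changing the value of $p$ to $P$ gives a solution of $E$, because $p$ occurs neither in $\alpha$ nor in the remaining equations.
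\end{proof}

\begin{thm}[{\cite[Theorem 4.15]{CGV}}]\label{main}
Suppose that \SQEMA\ succeeds on $\phi\in\ML$ with output $\FO$. Then $\FO$ is a local first-order equivalent of $\phi$, and $\phi$ is locally d-persistent, and therefore canonical.
\end{thm}

\begin{proof}
Let $\F=(W,R,\Adm)$ be a Kripke or descriptive frame and $w\in W$. Then
\begin{align*}
\F,w\nVdash\phi
&\iff\text{some }\{\nomi\to\psi_k\}\text{ has a solution at }(\F,w)\\
&\iff\text{some }\{\pi_k\}\text{ has a solution at }(\F,w)\\
&\iff(W,R)\models\textstyle\bigvee_k\exists\bar y\,\forall x\,\ST(\pi_k,x)\,[y_{\nomi}:=w]\\
&\iff(W,R)\not\models\FO[w].
\end{align*}
The second equivalence is Lemma \ref{step}. The third holds because $\pi_k$ is pure and nominals range over all singletons.

For Kripke frames, this says that $\FO$ is a local equivalent of $\phi$. The last condition does not mention $\Adm$, so a descriptive frame and its underlying Kripke frame validate $\phi$ at the same worlds. This is local d-persistence.
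\end{proof}

\section{Completeness results}

To make the application of Theorem \ref{main} self-contained, we include the success of \SQEMA\ on inductive formulae \cite[Section 5]{CGV}. The argument follows the dependency order of the variables, as in \cite{GV}.

The \emph{box-formulae with head $p$} are obtained from $p$ by repeatedly passing from $B$ to $\Box B$, or to $A\to B$ with $A\in\ML$ positive. The variables of these antecedents $A$ are called \emph{inessential}. A \emph{monadic inductive formula} is built by $\land,\lor,\Box$ from positive formulae and negated box-formulae, subject to one condition: for some linear order of the variables, the inessential variables of each of these box-formulae precede its head. (This is equivalent to the acyclicity of the dependency digraph in \cite{CGV}.) Up to negation normal form, the Sahlqvist formulae are the special case in which every box-formula has the form $\Box^n p$.

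\begin{thm}[\cite{CGV}]
\SQEMA\ succeeds on every conjunction of monadic inductive formulae, and in particular on every Sahlqvist formula.
\end{thm}

\begin{proof}
Each $\psi_k$ comes from a single conjunct, whose order of the variables we fix. It is built by $\land$ and $\dia$ from negative formulae and box-formulae respecting this order. Applications of (R7) preserve this description, since a box-formula becomes negative when $\top$ replaces its head.

Rules (R1) and (R5) break $\nomi\to\psi_k$ into negative equations and equations $\nomj\to B$, with $B$ a box-formula. By (R2) and (R3), each of the latter becomes $A\to q$, where $q$ is the head of $B$, and $A$ is a positive formula all of whose variables precede $q$. So every equation is now either negative or of this form.

Let $p$ be the least variable in the system. The equations $A\to p$ have pure antecedents, and all other equations are negative in $p$. Thus (R8), or (R7) if there is no equation $A\to p$, eliminates $p$ by substituting a pure formula for it. The remaining equations keep the form just described, so we can repeat this until no variable is left.
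\end{proof}

\begin{cor}[\cite{Sahlqvist,GV}]
Sahlqvist formulae and monadic inductive formulae are locally first-order definable and canonical.
\end{cor}

\section{Concluding remarks}

Lemma \ref{open} explains why the earlier preparatory results can be dispensed with. Fixing $C$ in it shows that $\theta(C)$ is open. Fixing $x$ shows that $\theta(\bigcap_s C_s)=\bigcup_s\theta(C_s)$ for every downward directed family of closed sets, since by compactness an admissible set containing $\bigcap_s C_s$ contains some $C_s$. These two consequences are the duals of the closedness and intersection lemmas of \cite{CGV}. Treated separately, they need separate inductions, the second relying on the first and on Esakia's lemma. The joint statement supports its own induction.

Lemma \ref{ack} assumes that $\beta$ is negative in $p$, which is exactly the side condition of the Ackermann-rule. The extension of \SQEMA\ announced in \cite[Section 6]{CGV}, where semantic monotonicity replaces this condition, is outside the scope of Theorem \ref{main} and is not treated here.

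\end{document}
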